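\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathbf{N}}

\title{A short proof of the non-central limit theorem for quadratic
functionals of Hermite-driven moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a Hermite process of order $q\geq2$ and let
$X_t=\int_0^t x(t-u)\,dZ_u$. Tran's non-central limit theorem states that
$\int_0^{Tt}(X_s^2-E[X_s^2])\,ds$, suitably normalized, converges to a multiple
of the Rosenblatt process. We give a short proof under the original
assumptions on $x$. H\"older's inequality disposes of all the chaoses of order
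at least four, and Fatou's lemma identifies the second one. Neither spectral
representations nor power counting are needed. The proof yields an
approximation in $L^2(\Omega)$, includes the Gaussian case $q=1$, $H>\frac34$,
and restores a factor $q$ missing from the limiting constant. We also derive
the companion results on Hermite random fields and on the Vasicek model.
\end{abstract}

\section{Motivation and main results}

Fix an integer $q\geq1$ and $H\in(\frac12,1)$, and set
\[
\alpha=\frac{2-2H}{q},\qquad H'=1-\alpha,\qquad
\kappa=H(2H-1),\qquad \kappa'=H'(2H'-1).
\]
The condition $\alpha<\frac12$ means that either $q\geq2$, or $q=1$ and
$H>\frac34$. Write $I_p$ for the $p$th multiple Wiener--It\^o integral with
respect to a two-sided Brownian motion $B$. With $\beta$ the beta function, put
\[
\phi_u(\xi)=\beta\big(\tfrac{1-\alpha}2,\alpha\big)^{-1/2}\,(u-\xi)_+^{-(1+\alpha)/2}.
\]
The Hermite process of order $q$ and parameter $H$ and, when $\alpha<\frac12$,
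the Rosenblatt process of parameter $H'$ are given by
\begin{equation}\label{ZR}
Z_t=\sqrt{\kappa/q!}\;I_q\Big(\int_0^t\phi_s^{\otimes q}\,ds\Big),\qquad
R_t=\sqrt{\kappa'/2}\;I_2(A_t),\qquad A_t=\int_0^t\phi_s^{\otimes2}\,ds.
\end{equation}
Both are built on the same $B$ and have variance one at $t=1$. Consider a
kernel $x:\R_+\to\R$ such that
\begin{equation}\label{hyp}
\int_{\R_+}|x(u)|\,du<\infty,\qquad
\int_{\R_+^2}|x(u)x(v)|\,|u-v|^{2H-2}\,du\,dv<\infty,
\end{equation}
together with the moving average and its quadratic functional
\[
X_t=\int_0^tx(t-u)\,dZ_u,\qquad Q_T=\int_0^T\big(X_s^2-E[X_s^2]\big)\,ds.
\]

Our subject is the main limit theorem of Tran's thesis \cite[Theorem 1.4.1,
proved as Theorem 2.1.1]{Thesis}, which also appears in \cite{Tran}. The
statement below contains it, as well as its Gaussian counterpart
\cite[Theorem 2.1.2]{Thesis}.

\begin{Theorem}\label{main}
Assume that $q\geq2$, or that $q=1$ and $H>\frac34$. Let $x$ satisfy
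\eqref{hyp}. Then the integral in
\begin{equation}\label{b}
b=q\kappa\sqrt{2/\kappa'}\,K,\qquad
K=\int_{\R_+^2}x(u)x(v)|u-v|^{-(q-1)\alpha}\,du\,dv,
\end{equation}
converges absolutely, and
\begin{equation}\label{L2}
\|Q_T-bR_T\|_{L^2(\Omega)}=o(T^{H'})\qquad\text{as }T\to\infty.
\end{equation}
In particular, the finite-dimensional distributions of
$(T^{-H'}Q_{Tt})_{t\geq0}$ converge to those of $bR$.
\end{Theorem}

In the notation $H_0=1-\alpha/2$ of \cite{Thesis}, one has $H'=2H_0-1$ and
$\kappa'/2=(H_0-\frac12)(4H_0-3)$. Hence $b$ is $q$ times the constant printed
there. The correction is necessary: the coefficient of the second chaos is
taken to be $q!$ in \cite[Section 2.3.4]{Thesis}, whereas the product formula
gives $(q-1)!\,q^2=q\cdot q!$, the value used in \cite[Chapter 3]{Thesis}.

Let us compare with the earlier proofs. Like ours, they expand the functional
into Wiener chaoses and show that the second one dominates, a strategy that
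comes from the work of Tudor and Viens \cite{TV} and Chronopoulou, Tudor and
Viens \cite{CTV} on quadratic variations. The difficulty lies in the chaoses of
order $2k\geq4$. Their natural majorant
$\int_{[0,1]^2}|s-s'|^{-2k\alpha}ds\,ds'$ is infinite when $2k\alpha\geq1$, as
happens for $k=q$ and $H\leq\frac34$.
\begin{itemize}
\item The proof in \cite{Thesis,Tran} passes to integrals with respect to a
random spectral measure, through an extension of a lemma of Taqqu
\cite{Taqqu79}. Its reduction step \cite[Lemma 2.3.1]{Thesis} treats the
spectral form of this majorant as finite, so it needs a further argument when
$2k\alpha\geq1$.
\item Garino, Nourdin, Nualart and Salamat \cite{GNNS} treat all polynomials of
the stationary moving average, in the time domain. They use a power counting
theorem and a Hardy--Littlewood--Sobolev inequality, and assume that $x$ is
bounded with $x(u)=o(u^{-L})$ for some $L>1$.
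\item Gehringer \cite{G} treats power series, using an analysis of graphs and
the spectral representation. He assumes that the function $\gamma$ in
\eqref{gamma} below satisfies $\gamma(w)\leq C(1\wedge|w|^{2H-2})$, and deduces
a pointwise decay of the covariance in each chaos.
\end{itemize}
Neither of the last two assumptions follows from \eqref{hyp}, as
$x=\sum_{n\geq1}n^{-2}\one_{[2^n,2^n+1]}$ shows. Power counting is also the
tool in Assaad's recent $L^2$ limit theorem \cite{A} for quadratic variations
of rough generalized Hermite processes.

Our proof rests on inequality \eqref{key}, which bounds the covariance in the
chaos of order $2k$ by a multiple of $\gamma^{2k/q}$. It is a quadratic
counterpart of the covariance bound of \cite{G} that requires no decay
assumption. The function $\gamma$ is bounded, so the singularity disappears,
and only its average decay is needed. From there we argue as in the classical
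reduction principle \cite{Taqqu75}. For the second chaos we use dominated
convergence in the time domain, as in \cite{GNNS}, but Fatou's lemma replaces
the estimates of singular integrals made there.

Section 2 lists the standard facts we use, and Section 3 contains the whole
proof of Theorem \ref{main}. Sections 4 and 5 are complements. They give short
proofs of the two other results of \cite{Thesis} on Hermite processes, which
concern random fields and the Vasicek model. The separate chapter of
\cite{Thesis} on Fisher information is not considered here.

\section{Preliminaries}

Norms and scalar products of kernels are those of $L^2(\R^p)$. The letter $C$
denotes finite constants that do not depend on the time variables.

\subsection{Multiple Wiener--It\^o integrals}

We need two facts from \cite[Chapter 1]{Nualart}. The map $I_p$ is linear, with
$\|I_p(g)\|_{L^2(\Omega)}\leq\sqrt{p!}\,\|g\|$ for every $g\in L^2(\R^p)$,
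symmetric or not. For symmetric $f\in L^2(\R^q)$, the product formula reads
\begin{equation}\label{prod}
\frac1{q!}\Big(I_q(f)^2-E[I_q(f)^2]\Big)
=\sum_{k=1}^q\frac1{k!}\binom qk I_{2k}(f\otimes_{q-k}f).
\end{equation}
Here $f\otimes_rf(y,z)=\int_{\R^r}f(y,\xi)f(z,\xi)\,d\xi$, and
$\|f\otimes_rf\|\leq\|f\|^2$.

\subsection{Hermite processes}

For $u<v$, the substitution $\xi=u-(v-u)y$ gives
\begin{equation}\label{rho}
\int_\R\phi_u(\xi)\phi_v(\xi)\,d\xi=\rho(u-v),\qquad\text{where }\rho(w)=|w|^{-\alpha}.
\end{equation}
All scalar products and contractions below are computed from \eqref{rho} and
Fubini's theorem. For instance, if $\alpha<\frac12$,
\begin{equation}\label{AT}
\|A_T\|^2=\int_{[0,T]^2}\rho(s-s')^2\,ds\,ds'=T^{2H'}\|A_1\|^2<\infty.
\end{equation}
Note that $\rho(w)^q=|w|^{2H-2}$. If
$\int_{\R^2}|g(u)g(v)|\rho(u-v)^q\,du\,dv<\infty$, the Wiener integral of $g$
with respect to $Z$ is, see \cite{MT},
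\begin{equation}\label{wiener}
\int_\R g(u)\,dZ_u=\sqrt{\kappa/q!}\;I_q\Big(\int_\R g(u)\phi_u^{\otimes q}\,du\Big).
\end{equation}
Finally, Brownian scaling in \eqref{ZR} shows that
\begin{equation}\label{scale}
(T^{-H}Z_{Tt},\,T^{-H'}R_{Tt})_{t\geq0}\overset{\rm law}{=}(Z_t,R_t)_{t\geq0}.
\end{equation}

\section{Proof of Theorem \ref{main}}

\subsection{Chaotic decomposition}

For $w\in\R$, set $F_w=\int_0^\infty|x(u)|\phi_{w-u}^{\otimes q}\,du$ and
\begin{equation}\label{gamma}
\gamma(w)=\langle F_w,F_0\rangle=\int_{\R_+^2}|x(u)x(u')|\,\rho(w-u+u')^q\,du\,du'.
\end{equation}
By \eqref{hyp}, $\|F_w\|^2=\gamma(0)<\infty$. By \eqref{wiener},
$X_s=\sqrt{\kappa/q!}\,I_q(f_s)$ with
$f_s=\int_0^sx(u)\phi_{s-u}^{\otimes q}\,du$. The contractions of $f_s$ are
\[
h_{k,s}=f_s\otimes_{q-k}f_s=\int_{[0,s]^2}x(u)x(v)\rho(u-v)^{q-k}\,
\phi_{s-u}^{\otimes k}\otimes\phi_{s-v}^{\otimes k}\,du\,dv.
\]
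With $|x|$ in place of $x$, this kernel is at most $F_s\otimes_{q-k}F_s$, whose
norm is at most $\gamma(0)$. This justifies our uses of Fubini's theorem.
Integrating \eqref{prod} in $s$ gives
\begin{equation}\label{chaos}
Q_T=\kappa\sum_{k=1}^q\frac1{k!}\binom qkI_{2k}(g_{k,T}),\qquad
g_{k,T}=\int_0^Th_{k,s}\,ds.
\end{equation}

\subsection{Reduction lemma}

\begin{Lemma}\label{reduction}
If $2\leq k\leq q$, then $\|g_{k,T}\|=o(T^{H'})$.
\end{Lemma}

\begin{proof}
Put $w=s-s'$ and $dm=|x(u)x(v)x(u')x(v')|\,du\,dv\,du'\,dv'$ on $\R_+^4$.
H\"older's inequality with exponents $q/(q-k)$ and $q/k$ gives
\begin{align}
|\langle h_{k,s},h_{k,s'}\rangle|
&\leq\int\big[\rho(u-v)\rho(u'-v')\big]^{q-k}
\big[\rho(w-u+u')\rho(w-v+v')\big]^k\,dm\notag\\
&\leq\gamma(0)^{2(q-k)/q}\,\gamma(w)^{2k/q},\label{key}
\end{align}
because the $q$th powers of the two brackets have integrals $\gamma(0)^2$ and
$\gamma(w)^2$. (For $k=q$ the second step is an equality.) Thus
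$\|g_{k,T}\|^2\leq CT\int_{-T}^T\gamma^{2k/q}$, and we must show that
$\int_{-T}^T\gamma^{2k/q}=o(T^{1-2\alpha})$.

The function $F_w$ is the translate of $F_0\in L^2(\R^q)$ by $(w,\ldots,w)$.
Hence $\gamma\leq\gamma(0)$, and $\gamma(w)\to0$ as $|w|\to\infty$, as one sees
by approximating $F_0$ with compactly supported functions. Next, among the
intervals of length $2T$, the centered one maximizes the integral of $\rho^q$.
Therefore $\int_{-T}^T\gamma\leq\|x\|_{L^1}^2\int_{-T}^T\rho^q=CT^{1-q\alpha}$.
Since $2/q\leq1$, Jensen's inequality yields
\begin{equation}\label{jensen}
\int_{-T}^T\gamma^{2/q}\leq CT^{1-2\alpha}.
\end{equation}
Given $\varepsilon>0$, choose $L$ such that
$\gamma^{2(k-1)/q}\leq\varepsilon$ outside $[-L,L]$. Then
\[
\int_{-T}^T\gamma^{2k/q}\leq2L\gamma(0)^{2k/q}+C\varepsilon T^{1-2\alpha}.
\]
As $1-2\alpha>0$ and $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

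\subsection{Concluding the proof of Theorem \ref{main}}

The weight $y(u,v)=x(u)x(v)\rho(u-v)^{q-1}$ is integrable on $\R_+^2$, by
\eqref{hyp} and the inequality $\rho^{q-1}\leq1+\rho^q$. Its integral is $K$,
and
\[
g_{1,T}=\int_{\R_+^2}y(u,v)A_T^{u,v}\,du\,dv,\qquad
A_T^{u,v}=\int_0^T\one_{\{s\geq u\vee v\}}\,\phi_{s-u}\otimes\phi_{s-v}\,ds.
\]
Fix $u,v\geq0$. The shifts cancel in the norm of $A_T^{u,v}$, so
\[
\|A_T^{u,v}\|^2=\int_{[0,T]^2}\one_{\{s,s'\geq u\vee v\}}\,\rho(s-s')^2\,ds\,ds'
\leq\|A_T\|^2.
\]
On the other hand,
\[
T^{-2H'}\langle A_T^{u,v},A_T\rangle=\int_{[0,1]^2}\one_{\{Ts\geq u\vee v\}}\,
\rho\big(s-s'-\tfrac uT\big)\rho\big(s-s'-\tfrac vT\big)\,ds\,ds',
\]
and by Fatou's lemma the lower limit of this quantity is at least $\|A_1\|^2$.
Together with \eqref{AT}, these two facts give
\[
T^{-2H'}\|A_T^{u,v}-A_T\|^2\leq2\|A_1\|^2-2T^{-2H'}\langle A_T^{u,v},A_T\rangle,
\]
where the right-hand side is at most $2\|A_1\|^2$ and tends to zero.
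Minkowski's inequality and dominated convergence now show that
\begin{equation}\label{second}
T^{-H'}\|g_{1,T}-KA_T\|\leq\int_{\R_+^2}|y(u,v)|\,T^{-H'}\|A_T^{u,v}-A_T\|\,du\,dv
\longrightarrow0.
\end{equation}
Since $q\kappa KI_2(A_T)=bR_T$, the estimate \eqref{L2} follows from
\eqref{chaos}, \eqref{second} and Lemma \ref{reduction} (which is not needed if
$q=1$). Consequently $T^{-H'}(Q_{Tt}-bR_{Tt})\to0$ in $L^2(\Omega)$ for each
$t\geq0$, and \eqref{scale} gives the convergence of the finite-dimensional
distributions.\qed

\begin{remark}
The convergence also holds in law in $C([0,1])$. Indeed, for an interval
$J\subset\R_+$ one has $\|\int_Jh_{k,s}\,ds\|^2\leq C|J|^{2H'}$ for all
$1\leq k\leq q$. If $q\geq2$, this follows from \eqref{key}, which is valid for
$k=1$ too, and \eqref{jensen}. If $q=1$, it follows from Minkowski's inequality
as above. Thus $E[(T^{-H'}(Q_{Tt}-Q_{Ts}))^2]\leq C|t-s|^{2H'}$ with $2H'>1$,
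and Kolmogorov's criterion gives tightness.
\end{remark}

\section{Quadratic variations of Hermite random fields}

Let $q\geq2$, $d\geq1$ and $H_1,\ldots,H_d\in(\frac12,1)$. An index $j$ marks
the objects of Section 1 associated with $H_j$. Let $I_p$ now refer to a
Brownian sheet on $\R^d$, and identify $L^2((\R^d)^p)$ with
$L^2(\R^p)^{\otimes d}$. The Hermite random field and the Rosenblatt sheet are
\[
Z_{\mathbf t}=\Big(\frac{\prod_j\kappa_j}{q!}\Big)^{1/2}
I_q\Big(\bigotimes_j\int_0^{t_j}\phi_{j,s}^{\otimes q}\,ds\Big),\qquad
R_{\mathbf t}=\Big(\frac{\prod_j\kappa'_j}2\Big)^{1/2}I_2\Big(\bigotimes_jA_{j,t_j}\Big).
\]
For $\NN=(N_1,\ldots,N_d)$, cut $[0,1]^d$ into $\prod_jN_j$ boxes with sides
$1/N_j$. Let $V_\NN$ be the average over these boxes of
$(\Delta Z)^2\prod_jN_j^{2H_j}-1$, where $\Delta Z$ is the rectangular
increment of $Z$ over the box. The next result is \cite[Theorem 3.1.1]{Thesis};
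the case $d=1$ is due to \cite{TV,CTV}.

\begin{Theorem}
Let $K_j=\int_{[0,1]^2}|u-v|^{-(q-1)\alpha_j}\,du\,dv$ and
$c=q\sqrt2\prod_j(\kappa_jK_j/\sqrt{\kappa_j'})$. As $\min_jN_j\to\infty$,
$V_\NN\prod_jN_j^{\alpha_j}$ converges in $L^2(\Omega)$ to $cR_{(1,\ldots,1)}$.
\end{Theorem}

\begin{proof}
Let $S_\NN$ be the sum of $(\Delta Z)^2-1$ over the unit lattice cubes in
$\prod_j[0,N_j]$. By scaling, the claim is that
$\|S_\NN-cR_\NN\|_{L^2(\Omega)}=o(\prod_jN_j^{H_j'})$. Contractions factorize
over $j$, so \eqref{prod} gives
\[
S_\NN=\Big(\prod_j\kappa_j\Big)\sum_{k=1}^q\frac1{k!}\binom qk
I_{2k}\Big(\bigotimes_jg_{j,k,N_j}\Big),
\]
where, dropping the index $j$,
\[
g_{k,N}=\sum_{i=0}^{N-1}h_{k,i},\qquad
h_{k,i}=\int_{[0,1]^2}\rho(u-v)^{q-k}\,\phi_{i+u}^{\otimes k}\otimes\phi_{i+v}^{\otimes k}\,du\,dv.
\]
In view of \eqref{AT} and the multilinearity of the tensor product, it suffices
to show that $g_{k,N}$ for $k\geq2$, and $g_{1,N}-KA_N$, have norm $o(N^{H'})$.

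Each of these kernels has the form $\sum_{i<N}e_i$, with
$e_i=\int\phi_{i+u}^{\otimes k}\otimes\phi_{i+v}^{\otimes k}\,\nu(du,dv)$ for a
finite signed measure $\nu$ on $[0,1]^2$. For $k=1$, $\nu$ is
$\rho(u-v)^{q-1}du\,dv$ minus $K$ times the uniform probability on the
diagonal, so its total mass is zero. The norm $\|e_i\|$ is finite and does not
depend on $i$. For $n=i-l$ with $|n|\geq2$,
\[
\langle e_i,e_l\rangle=\iint\rho(n+u-u')^k\rho(n+v-v')^k\,\nu(du,dv)\,\nu(du',dv').
\]
As $|n|\to\infty$, the integrand is $|n|^{-2k\alpha}(1+o(1))$ uniformly. Hence
$\langle e_i,e_l\rangle=o(|n|^{-2\alpha})$, either because $k\geq2$ or because
$\nu$ has mass zero. Since $2\alpha<1$, the sum over $i,l<N$ is $o(N^{2H'})$.
\end{proof}

\section{Drift estimation in the Vasicek model}

We return to one parameter, with any $q\geq1$ and $H\in(\frac12,1)$. For $a>0$
and $\mu\in\R$, let $Y$ solve $dY_t=a(\mu-Y_t)\,dt+dZ_t$ with $Y_0=0$. Then
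$Y_t=\mu(1-e^{-at})+X_t$, where $X$ is the moving average with kernel
$x(u)=e^{-au}$. Nourdin and Tran \cite{NT}, \cite[Chapter 4]{Thesis} consider
the estimators
\[
\widehat\mu_T=\frac1T\int_0^TY_t\,dt,\qquad
\widehat a_T=\Big(\frac{v_T}{H\Gamma(2H)}\Big)^{-1/(2H)},\qquad
v_T=\frac1T\int_0^TY_t^2\,dt-\widehat\mu_T^{\,2}.
\]
The stationary process $\bar X_t=\int_{-\infty}^te^{-a(t-u)}dZ_u$ has covariance
\[
r(w)=\frac\kappa{2a}\int_\R e^{-a|y|}|w-y|^{2H-2}\,dy.
\]
One has $r(0)=a^{-2H}H\Gamma(2H)$, and $r(w)\sim\kappa a^{-2}|w|^{2H-2}$ at
infinity. Set $\lambda=a/(2Hr(0))$.

\begin{Theorem}\label{vasicek}
As $T\to\infty$, $(\widehat a_T,\widehat\mu_T)\to(a,\mu)$ almost surely.
Moreover:
\begin{enumerate}
\item If $q\geq2$, or $q=1$ and $H>\frac34$, then, with $b$ as in \eqref{b},
\[
\big(T^\alpha(\widehat a_T-a),\,T^{1-H}(\widehat\mu_T-\mu)\big)\overset{\rm law}{\longrightarrow}
\big(-\lambda(bR_1-\one_{\{q=1\}}a^{-2}Z_1^2),\,Z_1/a\big).
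\]
\item If $q=1$ and $H\leq\frac34$, then, with $N,N'$ independent standard
Gaussian variables,
\[
\big(\tau_T(\widehat a_T-a),\,T^{1-H}(\widehat\mu_T-\mu)\big)\overset{\rm law}{\longrightarrow}
(\lambda\sigma N,\,N'/a).
\]
Here $\tau_T=\sqrt T$ and $\sigma^2=2\int_\R r^2$ if $H<\frac34$, while
$\tau_T=\sqrt{T/\log T}$ and $\sigma=3/(4a^2)$ if $H=\frac34$.
\end{enumerate}
\end{Theorem}

We use two more standard facts \cite{NP}. The $L^4$ and $L^2$ norms are
equivalent on each Wiener chaos. By the Peccati--Tudor theorem
\cite[Theorem 6.2.3]{NP}, a sequence of vectors of multiple integrals of fixed
orders, whose covariance matrices converge and whose components have Gaussian
limits, has a jointly Gaussian limit with the limiting covariance.

\begin{proof}
Write $O_2$ for a bound in $L^2(\Omega)$. We have
$X_t=\bar X_t-e^{-at}\bar X_0$ and $Y_t-\mu=\bar X_t-e^{-at}(\bar X_0+\mu)$,
and $\bar X$ is bounded in $L^4(\Omega)$. So, with
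$\bar Q_T=\int_0^T(\bar X_t^2-r(0))\,dt$,
\begin{equation}\label{square}
Q_T=\bar Q_T+O_2(1),\qquad\int_0^T(Y_t-\mu)^2dt=r(0)T+Q_T+O_2(1).
\end{equation}
Integrating the equation for $Y$, and then using \eqref{square}, we get
\begin{equation}\label{expand}
\widehat\mu_T-\mu=\frac{Z_T-Y_T}{aT},\qquad
v_T-r(0)=\frac{Q_T}T-\Big(\frac{Z_T}{aT}\Big)^2+O_2(T^{-1}).
\end{equation}
Also, $\widehat a_T=a(v_T/r(0))^{-1/(2H)}$ has derivative $-\lambda$ in $v_T$
at $r(0)$. Part 1 now follows from \eqref{L2}, \eqref{scale} and the delta
method, since $T^\alpha(Z_T/T)^2=T^{-(q-1)\alpha}(T^{-H}Z_T)^2$.

In part 2, $\bar X$ is Gaussian. Thus $\bar Q_T=\sum_n\ell_n(\xi_n^2-1)$, where
the $\xi_n$ are independent standard Gaussian variables and the $\ell_n\geq0$
are the eigenvalues of the kernel $r(s-t)$ on $L^2([0,T])$. We have
\[
2\sum_n\ell_n^2=2\int_{[0,T]^2}r(s-t)^2\,ds\,dt\sim\frac{\sigma^2T^2}{\tau_T^2},\qquad
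\max_n\ell_n\leq\int_{-T}^Tr=O(T^{2H-1})=o\Big(\frac T{\tau_T}\Big).
\]
Lyapunov's theorem gives $\tau_T\bar Q_T/T\to\sigma N$ in law. This variable is
orthogonal to $T^{-H}Z_T$, so the Peccati--Tudor theorem gives joint convergence
to $(\sigma N,N')$. As $\tau_TT^{2H-2}\to0$, part 2 follows from
\eqref{square}, \eqref{expand} and the delta method.

In all cases, the preceding estimates show that $\widehat\mu_T-\mu$ and
$T^{-1}\int_0^T(Y_t-\mu)^2dt-r(0)$ are $O_2(T^{-\delta})$ for some $\delta>0$.
By the Borel--Cantelli lemma, both tend to zero almost surely along
$T_n=n^{1/\delta}$. Since $T_{n+1}/T_n\to1$, this extends to $T\to\infty$. For
the second quantity, use the monotonicity of the integral. For the first, the
Cauchy--Schwarz inequality gives
$\int_{T_n}^{T_{n+1}}|Y_t-\mu|\,dt=o(T_n)$ almost surely. Hence
$\widehat\mu_T\to\mu$ and $v_T\to r(0)$, so $\widehat a_T\to a$.
\end{proof}

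\begin{remark}
Let $b_1$ be the value of $b$ for $a=1$, so that $b=a^{-2H-\alpha}b_1$. By
\eqref{scale}, the estimate \eqref{L2} for $a=1$ says exactly that
\[
T^{\alpha+2H}\int_0^1\big(U_T(t)^2-E[U_T(t)^2]\big)\,dt\longrightarrow b_1R_1
\quad\text{in }L^2(\Omega),\qquad U_T(t)=\int_0^te^{-T(t-u)}dZ_u.
\]
This proves \cite[Proposition 4.1.2]{Thesis}, with the factor $q$ restored, and
identifies the variable $G_\infty$ defined there as $b_1R_1$. Theorem
\ref{vasicek} is therefore \cite[Theorem 4.1.3]{Thesis}, except that the
constants in part 2 correct the printed ones: $\lambda\sigma$ is proportional
to $\sqrt a$, and it equals $\frac43\sqrt{a/\pi}$ for $H=\frac34$.
\end{remark}

\end{document}
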